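\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Time Regularity up to a Lipschitz Boundary]{Time Regularity up to a Lipschitz Boundary for the Parabolic $p$-Laplace Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-negative solution of $u_t=\Delta_pu$, $p>2$, which vanishes on a piece of a Lipschitz boundary has a H\"older continuous time derivative up to that boundary, even though its gradient may be unbounded there. The main step is to show that $u^{1-\theta}$ is Lipschitz in time for some $\theta>0$.
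\end{abstract}
\subjclass{35B45, 35B65, 35K65, 35K92}
\keywords{Time derivative, boundary regularity, Lipschitz domains, degenerate parabolic equations}

\maketitle

\section{Introduction}\label{sec:intro}

The parabolic $p$-Laplace equation
\begin{equation}\label{eq:main}
u_t=\Delta_pu:=\dv\left(|Du|^{p-2}Du\right),\qquad p>2,
\end{equation}
models a diffusion whose conductivity is a power of the slope of the unknown. The conductivity vanishes at critical points, so that non-negative solutions have fronts which travel with finite speed. Next to a rough boundary the opposite may happen. At a re-entrant corner the gradient is typically unbounded, already for stationary solutions \cite{T}.

E. DiBenedetto and A. Friedman \cite{DF} showed that $Du$ is H\"older continuous in the interior, and G. Lieberman \cite{Li} extended this to the boundary of $C^{1,\alpha}$ domains. In a Lipschitz domain $u$ itself is H\"older continuous up to the boundary \cite{D}. Non-negative solutions which vanish on the boundary were studied further in \cite{AGS,AKN}, where Carleson estimates are proved.

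The time derivative was understood much later. S.-C. Lee, Y. Lian, H. Yun and K. Zhang \cite{LLYZ} proved that $u_t$ is locally bounded. Very recently T. Kim and H. Yun \cite{KY} showed that it is H\"older continuous in the interior, using the solution of the $C^{p'}$ conjecture by T. Lee and J. Oh \cite{LO}.

Here we consider the behavior of $u_t$ at the lateral boundary. For the heat equation with zero data, $u_t$ solves the same problem as $u$, so it is H\"older continuous up to any Lipschitz boundary. For \eqref{eq:main} it solves a linear equation with coefficients of size $|Du|^{p-2}$, and these may both vanish and blow up in every neighborhood of a boundary point. We show that for non-negative solutions the conclusion holds nevertheless.

\begin{theorem}\label{thm:intro}
Let $n\geq2$, $p>2$, and let $\Omega\subset\R^n$ be a Lipschitz domain. Let $u\geq 0$ be a weak solution, continuous up to the boundary, of
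\begin{alignat*}{2}
u_t-\Delta_pu&=0\qquad&&\text{in }(\Omega\cap B_1)\times(-1,1),\\
u&=0\qquad&&\text{on }(\partial\Omega\cap B_1)\times(-1,1).
\end{alignat*}
Then $u_t$ is H\"older continuous in $(\overline\Omega\cap B_{1/2})\times(-1/2,1/2)$, and in this set
\[
|u_t|\leq Cu^\theta.
\]
The H\"older exponent and $\theta>0$ depend only on $n$, $p$ and the Lipschitz constant of $\Omega$.
\end{theorem}

The Lipschitz constant need not be small. We assume no lower bound on $u$, so fronts may reach the boundary or focus at a corner. Travelling waves satisfy $u_t=cu^{1/(p-1)}$, which shows that $\theta$ cannot exceed $1/(p-1)$. If $u$ does not decay too fast at the boundary, we improve the bound to $|u_t|\leq Cu$, see Corollary \ref{cor:linear}.

Two special cases can be read from earlier work. If the boundary is flat, the H\"older continuity follows from \cite{KY} by odd reflection. If $u$ vanishes on the whole boundary of a bounded domain, the homogeneity argument of Ph. B\'enilan and M. Crandall \cite{BC} shows that $u_t$ is bounded for positive times and that $u_t\geq-u/((p-2)t)$. It does not show that the positive part of $u_t$ tends to zero at the boundary. In general, scaling the estimates of \cite{LLYZ,KY} at distance $d$ from a corner where $u\approx d^\lambda$ gives $|u_t|\leq Cd^{\lambda(p-1)-p}$. This bound blows up whenever $\lambda<p/(p-1)$, in particular for $\lambda=1$. We do not know of an earlier continuity result for $u_t$ at a non-smooth boundary.

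The proof consists of maximizing a localized version of
\[
\frac{u^{1-\theta}(x,t)-u^{1-\theta}(x,s)}{|t-s|+\varepsilon|t-s|^\beta}
\]
and bounding the maximum independently of $\varepsilon$. The exponent $\beta$ is smaller than the known H\"older exponent of $u^{1-\theta}$, which forces the maximum to occur inside $\Omega$ and at two different times. A small a priori H\"older exponent was used for a similar purpose, to keep the step of an incremental quotient away from zero, by H. Chang-Lara and D. Kriventsov \cite{CK}.

The maximum point carries an intrinsic length. If the point is much closer to the boundary than this length, then $u$ is almost stationary around it. A theorem of J. Lewis and K. Nystr\"om \cite{LN} then bounds $|Du|$ from below, and the concavity of the power $1-\theta$ gives a contradiction. Otherwise the gradient may vanish, but $u_t$ does not. This is enough for a form of the strong maximum principle, and we reach a contradiction when $\theta$ is small.

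\subsection{Scope of the Result}

Our exponents come from a compactness argument and are not explicit. The sign of $u$ is used in both of the cases above, and we do not treat sign-changing solutions or non-zero boundary data. The interior theorem of \cite{KY} is an input to our proof. That preprint relies on \cite{LO}, part of which is computer assisted.

Section \ref{sec:prelim} collects the results that we quote and gives the quantitative form of Theorem \ref{thm:intro}, which is proved in Section \ref{sec:proof}. In Section \ref{sec:app} we derive gradient bounds, the linear estimate for $u_t$, and its large time behavior. The two facts that we need about degenerate linear equations are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix $n\geq2$, $p>2$ and $L\geq0$, and call a constant \emph{universal} if it depends only on these. We write $Q_r:=B_r\times(-r,r)$, and H\"older norms are taken with respect to $|x-y|+|t-s|$. An \emph{epigraph} is a set $\Omega=\{x_n>\varphi(x')\}$ where $\varphi$ has Lipschitz constant at most $L$. Its boundary need not contain the origin. We set $d(x):=\dist(x,\R^n\setminus\Omega)$.

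We write $u\in\cS(\Omega,Q_r)$ if $u$ is continuous and non-negative in $Q_r$, vanishes for $x\notin\Omega$, and is a local weak solution of \eqref{eq:main} in $Q_r\cap(\Omega\times\R)$. The equation and the family of epigraphs are preserved by the rescalings
\begin{equation}\label{eq:scaling}
u\mapsto M^{-1}u\left(x_0+rx,\,t_0+r^pM^{2-p}t\right).
\end{equation}

\subsection{Known Estimates}

The first two statements can be found in \cite[Chapters III and VI]{D}.

\begin{theorem}[Boundary H\"older Estimate]\label{thm:holder}
There are universal $\bar\alpha\in(0,1)$ and $C$ such that every $u\in\cS(\Omega,Q_1)$ with $u\leq1$ satisfies $\|u\|_{C^{\bar\alpha}(Q_{3/4})}\leq C$.
\end{theorem}

\begin{theorem}[Intrinsic Harnack Inequality]\label{thm:harnack}
There is $C=C(n,p)$ with the following property. Suppose that $u(x_0,t_0)>0$, let $T=Cr^pu(x_0,t_0)^{2-p}$, and assume that $u\geq0$ solves \eqref{eq:main} in $B_{4r}(x_0)\times(t_0-4T,t_0+4T)$. Then
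\[
u(x_0,t_0)\leq C\inf_{B_r(x_0)}u(\cdot,t_0+T).
\]
\end{theorem}

The next one combines \cite{DF}, \cite[Theorem 1.1]{LLYZ} and \cite[Theorem 1.1]{KY}. We decrease $\bar\alpha$ if necessary.

\begin{theorem}[Interior Regularity]\label{thm:interior}
A weak solution of \eqref{eq:main} in $Q_1$ with $|u|\leq1$ is continuously differentiable in $(x,t)$, and
\[
\|Du\|_{C^{\bar\alpha}(Q_{1/2})}+\|u_t\|_{C^{\bar\alpha}(Q_{1/2})}\leq C(n,p).
\]
\end{theorem}

Near a point where $Du\neq0$, Schauder theory then shows that $u$ is smooth, with estimates depending on a lower bound for $|Du|$.

Finally, we use the gradient inequality for $p$-harmonic functions from \cite{LN}.

\begin{theorem}[Lewis-Nystr\"om]\label{thm:LN}
There is a universal $C$ with the following property. Let $\Omega$ be an epigraph and $w\in\partial\Omega$. If $h$ is positive and $p$-harmonic in $\Omega\cap B_r(w)$ and vanishes continuously on $\partial\Omega\cap B_r(w)$, then
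\[
C^{-1}\frac hd\leq|Dh|\leq C\frac hd\qquad\text{in }\Omega\cap B_{r/C}(w).
\]
\end{theorem}

Letting $r\to\infty$, we see that a positive $p$-harmonic function in all of $\Omega$ which vanishes on $\partial\Omega$ has no critical points.

\subsection{Differences of Solutions}

Let $A(\xi)$ be the Jacobian matrix of $\xi\mapsto|\xi|^{p-2}\xi$. For two $C^1$ functions we have, in the weak sense,
\[
\Delta_pw-\Delta_pv=\dv\big(BD(w-v)\big),\qquad B:=\int_0^1A\big(sDw+(1-s)Dv\big)\,ds.
\]
The matrix $B$ is symmetric and, with constants depending only on $p$,
\begin{equation}\label{eq:B}
c|Dv|^{p-2}I\leq B\leq C(|Dv|+|Dw|)^{p-2}I.
\end{equation}

\subsection{Quantitative Form of the Main Theorem}

\begin{theorem}\label{thm:main}
There are universal $\theta\in(0,1/2]$, $\alpha\in(0,1)$ and $C$ such that, for every epigraph $\Omega$ and every $u\in\cS(\Omega,Q_1)$ with $u\leq1$,
\begin{equation}\label{eq:lip}
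|u^{1-\theta}(x,t)-u^{1-\theta}(x,s)|\leq C|t-s|\qquad\text{for }(x,t),(x,s)\in Q_{1/2}.
\end{equation}
Moreover, $|u_t|\leq Cu^\theta$ in $Q_{1/2}$ and $\|u_t\|_{C^\alpha(Q_{1/2})}\leq C$.
\end{theorem}

By \eqref{eq:scaling} and a covering argument, this implies Theorem \ref{thm:intro}. For the same reason $Q_{1/2}$ may be replaced by any $Q_r$ with $r<1$, with constants depending also on $r$.

\section{Proof of the Main Theorem}\label{sec:proof}

We first describe solutions that change little over the time scale associated with their distance to the boundary.

\begin{lemma}[Almost Stationary Solutions]\label{lem:stationary}
Let $\Omega_j$ be epigraphs whose distance functions satisfy $d_j(0)=1$. Let $u_j\in\cS(\Omega_j,Q_{R_j})$, with $R_j\to\infty$ and $u_j(0,0)=1$. Assume that, for some $k_j\in[1,2]$ and every $R$,
\begin{equation}\label{eq:almost}
\sup_{(x,t)\in Q_R}\left|u_j^{1/k_j}(x,t)-u_j^{1/k_j}(x,0)\right|\to0.
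\end{equation}
Then a subsequence converges, in $C^2$ of a neighborhood of $(0,0)$, to a function $h=h(x)$ with $Dh(0)\neq0$.
\end{lemma}

\begin{proof}
We show that the $u_j$ are locally bounded by the usual argument for the Carleson estimate, see \cite{CFMS,AGS}. Fix $R\geq1$ and let $f_j:=1+u_j(\cdot,0)$. For $x\in\Omega_j$ in a fixed bounded set and $j$ large,
\[
f_j(x)\leq Cf_j(y)\qquad\text{whenever }|x-y|<d_j(x)/5,
\]
with $C$ universal. This is trivial if $u_j(x,0)\leq1$. Otherwise the waiting time in Theorem \ref{thm:harnack} is bounded, and \eqref{eq:almost} brings us back to time zero. Any $x\in\Omega_j\cap B_R$ can be joined to the origin, inside $B_{CR}$, by at most $C\log(CR/d_j(x))$ steps of this kind. Hence, for a universal $N>0$,
\begin{equation}\label{eq:chain}
u_j(x,0)\leq C_R\,d_j(x)^{-N}\qquad\text{in }\Omega_j\cap B_R.
\end{equation}

Let $x_j$ maximize $(R-|x|)^Nu_j(x,0)$ over $B_R$, and set $\ell_j=(R-|x_j|)/2$ and $M_j=u_j(x_j,0)$. Suppose that $\ell_j^NM_j\to\infty$ along a subsequence. Then $M_j\to\infty$, and $d_j(x_j)/\ell_j\to0$ by \eqref{eq:chain}. By the choice of $x_j$ and \eqref{eq:almost}, we have $u_j\leq C_0M_j$ in $B_{\ell_j}(x_j)\times(-1,1)$ with $C_0$ universal. Apply \eqref{eq:scaling} at $(x_j,0)$ with $r=\ell_j$ and $M=C_0M_j$. The resulting functions are bounded by one in $Q_1$, equal $1/C_0$ at the origin, and vanish at points that tend to the origin. This contradicts Theorem \ref{thm:holder}.

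Together with \eqref{eq:almost}, this bounds $u_j$ on compact subsets of $\R^{n+1}$. By Theorem \ref{thm:holder}, a subsequence converges locally uniformly to a function $h$, which is independent of $t$. We may also assume that the graphs of $\partial\Omega_j$ converge locally uniformly to the boundary of an epigraph $\Omega$. Then $h$ is $p$-harmonic in $\Omega$, vanishes on $\partial\Omega$, and has $h(0)=1$. It is positive in $\Omega$ by the strong maximum principle, so $Dh(0)\neq0$ by Theorem \ref{thm:LN}. The gradients converge uniformly near the origin by Theorem \ref{thm:interior}, and the Schauder estimates upgrade this to convergence in $C^2$.
\end{proof}

Let us fix
\[
\beta:=\bar\alpha/4,\qquad\eta(x,t,s):=\left(\tfrac14-|x|^2-t^2-s^2\right)_+.
\]
The following estimate is the core of the paper.

\begin{proposition}[Bound for the Incremental Quotients]\label{prop:key}
There are universal $\kappa\in(0,1]$ and $C$ such that the following holds. Let $u$ be as in Theorem \ref{thm:main}, $U:=u^{1/(1+\kappa)}$, $\varepsilon>0$ and $\omega(\tau):=\tau+\varepsilon\tau^\beta$. Then
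\[
\Lambda:=\sup_{x,\;t\neq s}\ \eta(x,t,s)^p\,\frac{U(x,t)-U(x,s)}{\omega(|t-s|)}\leq C.
\]
\end{proposition}

\begin{proof}
If this fails, then for $\kappa=1/j$ there are $\Omega$, $u$ and $\varepsilon$ with $\Lambda\geq\kappa^{-4p}$. We omit the index $j$, take it large, and pass to subsequences freely. Constants do not depend on $j$. We write
\[
k:=1+\kappa,\qquad\gamma:=(p-2)\kappa\leq1.
\]

\medskip
\noindent\emph{Step 1: Rescaling at the maximum.}
By Theorem \ref{thm:holder}, $U\in C^{2\beta}(Q_{3/4})$, so the quotient tends to zero uniformly as $|t-s|\to0$. The supremum is therefore attained at some $(x_0,t_0,s_0)$ with
\[
t_0\neq s_0,\qquad\eta_0:=\eta(x_0,t_0,s_0)>0,\qquad U_0:=U(x_0,t_0)>0.
\]
In particular $x_0\in\Omega$. Define $T$ and $r$ by
\[
\Lambda\,\omega(T)=\eta_0^p\,U_0,\qquad r^p=T\,u(x_0,t_0)^{p-2}.
\]
Since $U(x_0,s_0)\geq0$, we have $|t_0-s_0|\leq T$. Since $\omega(T)\geq T$ and $u\leq1$, we have $r^p\leq T\leq\eta_0^p/\Lambda$, and so
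\begin{equation}\label{eq:small}
r,\,T\leq\kappa^4\eta_0.
\end{equation}
Let
\[
V(x,t):=\frac{U(x_0+rx,t_0+Tt)}{U_0},\qquad v:=V^k,\qquad\bar s:=\frac{s_0-t_0}{T}\in[-1,1]\setminus\{0\}.
\]
Then $v\in\cS(\tilde\Omega,Q_{R_j})$ for a rescaled epigraph $\tilde\Omega$ and some $R_j\to\infty$, and $v(0,0)=1$. The rescaled modulus is
\[
\tilde\omega(\tau):=\frac{\omega(T\tau)}{\omega(T)}=a\tau+(1-a)\tau^\beta,\qquad\text{for some }a\in(0,1).
\]
On $(0,1]$ it satisfies $\tau\leq\tilde\omega(\tau)\leq\tau^\beta$ and $\tilde\omega'\geq\beta$.

Put $G(x,t,s):=\eta_0^p\,\eta(x_0+rx,t_0+Tt,t_0+Ts)^{-p}$. On any fixed bounded set, for $j$ large, the definition of $\Lambda$ reads
\begin{equation}\label{eq:contact}
V(x,t)-V(x,s)\leq G(x,t,s)\,\tilde\omega(|t-s|),\qquad\text{with equality at }(0,0,\bar s).
\end{equation}
We have $G(0,0,\bar s)=1$. By \eqref{eq:small}, $G-1$ and its derivatives up to second order are bounded by $\kappa^3$ on that set. Finally, let
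\[
m:=V(0,\bar s)\in[0,1),\qquad\delta:=1-m=\tilde\omega(|\bar s|)\geq|\bar s|,\qquad\rho:=\dist(0,\partial\tilde\Omega).
\]

\medskip
\noindent\emph{Step 2: The case $\rho\to0$.}
Let $W(x,t):=V(\rho x,\rho^pt)$ and $\hat s:=\bar s/\rho^p$. By \eqref{eq:contact}, Lemma \ref{lem:stationary} applies to $W^k$. Therefore the first and second derivatives of $W$ at the origin are bounded, and
\begin{equation}\label{eq:nondeg}
|\xi_0|\geq c>0,\quad\text{where }\xi_0:=DW(0,0),\qquad\text{and}\qquad W_t(0,0)\to0.
\end{equation}
Also by \eqref{eq:contact}, $W(\cdot,\hat s)$ is touched from below at $x=0$ by
\[
\phi(x):=W(x,0)-\delta\,G(\rho x,0,\bar s).
\]
This function is smooth near $0$, and $\xi_1:=D\phi(0)=\xi_0+O(\kappa^3\delta)$ is not zero.

We claim that $m>0$. Otherwise $W^k(\cdot,\hat s)$ has a zero minimum at the origin, and it is $O(|x|^{1+\bar\alpha})$ by Theorem \ref{thm:interior}. But it lies above $\phi_+^{1+\kappa}$, which is impossible for $\kappa<\bar\alpha$. It follows that $DW(0,\hat s)=\xi_1\neq0$, so $W$ is smooth near $(0,\hat s)$ as well as near $(0,0)$. At both points \eqref{eq:main} takes the form
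\begin{equation}\label{eq:W}
k^{2-p}\,W^{-\gamma}W_t=\Delta_pW+\kappa(p-1)\frac{|DW|^p}{W}.
\end{equation}
The contact gives
\[
\Delta_pW(0,\hat s)\geq\Delta_p\phi(0)\geq\Delta_pW(0,0)-C\kappa^3\delta.
\]
Subtracting \eqref{eq:W} at the two points and using $1/m-1=\delta/m$, we obtain
\begin{equation}\label{eq:lower}
k^{2-p}\left(m^{-\gamma}W_t(0,\hat s)-W_t(0,0)\right)\geq\left(\kappa(p-1)|\xi_0|^p-C\kappa^3\right)\frac\delta m.
\end{equation}
On the other hand, shifting both times by the same amount in \eqref{eq:contact} shows that
\[
|W_t(0,\hat s)-W_t(0,0)|\leq C\kappa^3\delta.
\]
As $\gamma\leq1$, we have $m^{-\gamma}-1\leq\gamma\delta/m$ and $m^{-\gamma}\leq1/m$. The left-hand side of \eqref{eq:lower} is thus at most $(\gamma|W_t(0,0)|+C\kappa^3)\delta/m$. Dividing by $\kappa\delta/m$,
\[
(p-1)|\xi_0|^p\leq(p-2)|W_t(0,0)|+C\kappa^2.
\]
This contradicts \eqref{eq:nondeg}.

\medskip
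\noindent\emph{Step 3: Compactness when $\rho$ stays away from zero.}
From now on $\rho\geq20\ell$ for a fixed $\ell\in(0,1)$. By \eqref{eq:contact}, $v(0,\cdot)$ is bounded on bounded intervals. If $x\in B_{3\ell}$ and $v(x,0)\geq1$, Theorem \ref{thm:harnack} with radius $4\ell$ gives $v(x,0)\leq Cv(0,t)$ for some $t\in(0,C)$. Hence $v(\cdot,0)\leq C$ in $B_{3\ell}$. Using \eqref{eq:contact} again, $v\leq C_R$ in $B_{3\ell}\times(-R,R)$ for every $R$. By Theorem \ref{thm:interior},
\begin{equation}\label{eq:C1a}
\|Dv\|_{C^{\bar\alpha}(B_{2\ell}\times(-R,R))}+\|v_t\|_{C^{\bar\alpha}(B_{2\ell}\times(-R,R))}\leq C_R,
\end{equation}
and $v$ converges in $C^1_{\rm loc}(B_{2\ell}\times\R)$ to some $v_\infty\geq0$.

Differentiating \eqref{eq:contact} in $t$ at the point of equality,
\[
V_t(0,0)=-\operatorname{sign}(\bar s)\,\tilde\omega'(|\bar s|)+O(\kappa^3).
\]
Recall that $\tilde\omega'(|\bar s|)\geq\beta$. After decreasing $\ell$, independently of $j$, we get from \eqref{eq:C1a} that
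\begin{equation}\label{eq:sign}
-\operatorname{sign}(\bar s)\,v_t\geq\beta/2\qquad\text{in }B_{2\ell}\times(-\ell,0].
\end{equation}
In particular Lemma \ref{lem:density} is available in $P:=B_\ell\times(-\ell,0]$, with a constant $\nu>0$ independent of $j$.

\medskip
\noindent\emph{Step 4: The case $\bar s<0$.}
Consider
\[
z(x,t):=1-\frac{v(x,t)-v(x,t+\bar s)}{\delta}+2\sqrt\kappa.
\]
It solves $z_t=\dv(BDz)$ with $c|Dv|^{p-2}I\leq B\leq C_RI$ in $B_{2\ell}\times(-R,R)$, by \eqref{eq:B}. Because $|\bar s|\leq\delta$, \eqref{eq:C1a} shows that $z$ is locally bounded in $C^{\bar\alpha}$. So it converges locally uniformly to some $z_\infty$.

The function $y\mapsto y^k$ is increasing, with Lipschitz constant $1+O(\kappa)$ on bounded subsets of $[0,\infty)$. Hence \eqref{eq:contact} gives $z\geq\sqrt\kappa$ in $B_{2\ell}\times(-R,R)$ for $j$ large. Since $1-m^k\geq\delta$, we also have $z(0,0)<3\sqrt\kappa$. By Lemma \ref{lem:density}, there are times $t_j\in(-\ell,0]$ for which the sets
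\[
E_j:=\{x\in B_\ell: z(x,t_j)<6\sqrt\kappa\}
\]
have measure at least $\nu$. Their characteristic functions converge weakly to some $g\geq0$ with $\int g\geq\nu$. Fix a point $x_*\in B_\ell$ in the support of $g$.

We claim that $z_\infty(x_*,t)=0$ for every $t\leq-1$. If not, choose $\zeta\in C_c^\infty(B_\ell)$ with $\zeta(x_*)\neq0$ and $z_\infty(\cdot,t)>0$ on the support of $\zeta$. By Lemma \ref{lem:log} with $f=0$,
\[
-C\leq\int\zeta^2\log z(\cdot,t_j)\leq C+\log(6\sqrt\kappa)\int_{E_j}\zeta^2.
\]
The right-hand side tends to $-\infty$, because $\int g\zeta^2>0$. This proves the claim.

Consequently, for any $R>1$ and $j$ large,
\[
v(x_*,t)-v(x_*,t-|\bar s|)\geq\delta/2\geq|\bar s|/2\qquad\text{for }t\in[-R,-1].
\]
We add these inequalities over the times $t=-1-i|\bar s|$, $i=0,1,\dots$, which lie in $[-R,-1]$. As $v\geq0$, the result is $v(x_*,-1)\geq(R-1)/2$. Thus $v_\infty(x_*,-1)\geq(R-1)/2$ for every $R$, which is absurd.

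\medskip
\noindent\emph{Step 5: The case $\bar s>0$.}
We first check that $m$ stays away from zero. If $m\to0$, then $\bar s\to1$, since $m=1-\tilde\omega(\bar s)\geq\beta(1-\bar s)$. Hence $v_\infty(0,1)=0$. By \eqref{eq:contact}, $v_\infty(0,s)\geq\beta(1-s)$ for $s\in(0,1)$. This is impossible for a non-negative $C^1$ function on $\R$.

The function $\Psi(y):=(y^{1/k}-\delta)_+^k$ is convex, because its derivative $(1-\delta y^{-1/k})_+^\kappa$ is non-decreasing. It satisfies $\Psi(1)=m^k$ and $\Psi'(1)=m^\kappa$. So \eqref{eq:contact} gives, in $B_{2\ell}\times[-\ell,0]$,
\[
v(x,t+\bar s)\geq\Psi(v(x,t))-C\kappa^3\delta\geq m^k+m^\kappa\big(v(x,t)-1\big)-C\kappa^3\delta.
\]
This time we define
\[
z(x,t):=\frac{v(x,t+\bar s)-m^k-m^\kappa\big(v(x,t)-1\big)}{\delta}+2\kappa^2.
\]
Then $z(0,0)=2\kappa^2$, and $\kappa^2\leq z\leq C$ in $B_{2\ell}\times[-\ell,0]$. The upper bound follows from \eqref{eq:C1a}, as $\bar s$, $1-m^\kappa$ and $m^\kappa-m^k$ are all at most $\delta$.

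Apply \eqref{eq:B} to $v(\cdot,\cdot+\bar s)$ and $m^\kappa v$. Since $m\geq c$, we get a matrix with $c|Dv|^{p-2}I\leq B\leq CI$ such that
\[
z_t-\dv(BDz)=-\frac{m^\kappa(1-m^\gamma)}{\delta}\,v_t\geq c\kappa\qquad\text{in }B_{2\ell}\times(-\ell,0].
\]
Here we used \eqref{eq:sign} and $1-m^\gamma\geq\gamma\delta$. By Lemma \ref{lem:density}, $|\{z<6\kappa^2\}\cap P|\geq\nu$. Now Lemma \ref{lem:log}, with $\zeta\in C_c^\infty(B_{2\ell})$ equal to one in $B_\ell$, yields
\[
\frac{c\nu}{6\kappa}\leq\int_{-\ell}^0\int\zeta^2\,\frac{c\kappa}{z}\leq C+C\log\frac1\kappa.
\]
This is false for small $\kappa$, and the proof is complete.
\end{proof}

It remains to let $\varepsilon\to0$ and to combine the resulting decay with the interior estimate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta:=\kappa/(1+\kappa)$, so that $U=u^{1-\theta}$. Sending $\varepsilon\to0$ in Proposition \ref{prop:key} gives \eqref{eq:lip} in $Q_{1/4}$, and then in $Q_{1/2}$ by scaling and covering. The derivative $u_t$ exists for $x\in\Omega$ by Theorem \ref{thm:interior}, and it is zero for $x\notin\Omega$. By \eqref{eq:lip} and Theorem \ref{thm:holder},
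\begin{equation}\label{eq:decay}
|u_t|\leq Cu^\theta\leq Cd^{\bar\alpha\theta}\qquad\text{in }Q_{1/2}.
\end{equation}
Take $(x,t),(y,s)\in Q_{1/2}$ with $h:=|x-y|+|t-s|$ small, and let $r:=h^{\bar\alpha/(4p)}$. If $d(x)\geq r$, we apply Theorem \ref{thm:interior} to $u(x+r\,\cdot,t+r^p\,\cdot)$ and get
\[
|u_t(x,t)-u_t(y,s)|\leq Cr^{-2p}h^{\bar\alpha}=Ch^{\bar\alpha/2}.
\]
If $d(x)<r$, then $d(y)<2r$, and \eqref{eq:decay} bounds the same difference by $Cr^{\bar\alpha\theta}$. The theorem follows with $\alpha=\bar\alpha^2\theta/(4p)$.
\end{proof}

\section{Applications}\label{sec:app}

Theorem \ref{thm:main} identifies a region next to the boundary in which the solution behaves like a stationary one. In that region the inequality of Lewis and Nystr\"om carries over to the parabolic equation.

\begin{corollary}[Gradient Bounds]\label{cor:grad}
There is a universal $K$ such that the following holds for $u$ as in Theorem \ref{thm:main}. At every point of $Q_{3/4}\cap(\Omega\times\R)$ where $u^{p-1-\theta}\geq Kd^p$,
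\[
K^{-1}\frac ud\leq|Du|\leq K\frac ud\qquad\text{and}\qquad|D^2u|\leq K\frac u{d^2}.
\]
\end{corollary}

\begin{proof}
Suppose that this fails with $K=j$ for a solution $u_j$ at a point $(x_j,t_j)$. Apply \eqref{eq:scaling} there with $r=d_j(x_j)$ and $M=u_j(x_j,t_j)$. Then $r\to0$ and $r^pM^{2-p}\leq M^{1-\theta}/j$. By \eqref{eq:lip} in $Q_{7/8}$, the power $1-\theta$ of the rescaled solution has Lipschitz constant $C/j$ in time. Lemma \ref{lem:stationary} now gives a contradiction.
\end{proof}

The ratio $u_t/u$ is unbounded near a moving front. It is bounded under a non-degeneracy condition which is weaker than the conclusion $u\geq cd$ of the Hopf lemma.

\begin{corollary}[Linear Bound]\label{cor:linear}
Let $u$ be as in Theorem \ref{thm:main}, and assume that $u\geq c_0d^{p/(p-1)}$ in $Q_1$ for some $c_0>0$. Then $|u_t|\leq Cu$ in $Q_{1/2}$, where $C=C(n,p,L,c_0)$.
\end{corollary}

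\begin{proof}
We work in the set $\{0<u<u_*\}\cap Q_{3/4}$, where $u_*$ is small depending on $n,p,L,c_0$. There Corollary \ref{cor:grad} applies and $u$ is smooth. The operator $\cL w:=w_t-\dv(A(Du)Dw)$ satisfies $\cL u_t=0$ and
\[
\cL\phi(u)=-(p-2)\phi'(u)u_t-(p-1)\phi''(u)|Du|^p.
\]
Let $N:=u^{p-2}/d^p$, so that $N\geq c/u$. Then $|Du|^p\geq cNu^2$ and $|u_t|\leq Cu^\theta\leq CNu^{1+\theta}$. For $u_*$ small this gives
\[
\cL\big(u-u^{1+\theta/2}\big)\geq cNu^{1+\theta/2},\qquad\cL u^\theta\geq cNu^\theta.
\]
Fix $(x_0,t_0)\in Q_{1/2}$ with $0<u(x_0,t_0)<u_*$, and let $\varrho$ be the Euclidean distance to this point in $\R^{n+1}$. We have $|A(Du)|\leq CNd^2$, $|D(A(Du))|\leq CNd$ and $d+1/N\leq Cu^{1/2}$. By Young's inequality,
\[
\cL(\varrho^4u^\theta)\geq Nu^\theta\left(c\varrho^4-C\varrho^3(d+1/N)-C\varrho^2d^2\right)\geq-CNu^2.
\]
Thus $\psi:=u-u^{1+\theta/2}+\varrho^4u^\theta$ satisfies $\cL\psi>0$ if $u_*$ is small. By Theorem \ref{thm:main}, $u_t$ is continuous in the closure of $\{0<u<u_*,\ \varrho<1/4\}$, and $|u_t|\leq C\psi$ on the boundary of this set. The maximum principle gives the same bound at $(x_0,t_0)$, where $\psi\leq u$. At points with $u=0$ or $u\geq u_*$ the claim follows directly from Theorem \ref{thm:main}.
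\end{proof}

Solutions of the homogeneous Dirichlet problem converge, after rescaling, to a separable solution, see \cite{MV}. We can now differentiate this statement in time.

\begin{corollary}[Large Time Behavior]
Let $\Omega$ be a bounded Lipschitz domain, and let $u\in C(\overline\Omega\times(0,\infty))$ be a non-negative weak solution of \eqref{eq:main} which vanishes on $\partial\Omega\times(0,\infty)$. Then, with $C$ independent of $u$,
\[
\|u_t(\cdot,t)\|_{C^\alpha(\overline\Omega)}\leq Ct^{-\frac{p-1}{p-2}}\qquad\text{for all }t>0.
\]
Moreover, if $F:=\lim_{t\to\infty}t^{1/(p-2)}u(\cdot,t)$, then for every $\alpha'<\alpha$,
\[
t^{\frac{p-1}{p-2}}\,u_t(\cdot,t)\to-\frac{F}{p-2}\qquad\text{in }C^{\alpha'}(\overline\Omega)\text{ as }t\to\infty.
\]
\end{corollary}

\begin{proof}
The function $t^{1/(p-2)}u$ is bounded by a constant $C(n,p,\Omega)$ \cite[Chapter V]{D} and is non-decreasing in $t$ \cite{BC}, so $F$ exists. The solutions $u_\lambda(x,t):=\lambda^{1/(p-2)}u(x,\lambda t)$ are uniformly bounded for $t\geq1/2$. By Theorems \ref{thm:interior} and \ref{thm:main}, the derivatives $\partial_tu_\lambda$ are bounded in $C^\alpha(\overline\Omega\times[1,2])$, which is the first claim. As $\lambda\to\infty$ we have $u_\lambda\to t^{-1/(p-2)}F$ pointwise, and the second claim follows from the Arzel\`a-Ascoli theorem.
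\end{proof}

\section{Appendix}

We prove here the two lemmas used in Steps 4 and 5. In both, $B(x,t)$ is a measurable symmetric matrix, $z$ is of class $C^1$, and differential inequalities are understood in the weak sense.

The first lemma compensates for the degeneracy of the weight $|Dv|^{p-2}$ by the sign of $\Delta_pv$. For elliptic equations, inequalities of this type go back to L. Damascelli and B. Sciunzi \cite{DS}. The integration by parts in \eqref{eq:ibp} is also used in \cite{KY}. The version below needs no second derivatives of $v$.

\begin{lemma}[Density of the Sublevel Sets]\label{lem:density}
Let $P=B_\ell\times(-\ell,0]$, and let $v$ be a $C^1$ solution of \eqref{eq:main} in $P$ such that
\[
\|Dv\|_{C^{\bar\alpha}(P)}\leq K,\qquad|v_t|\geq K^{-1},\qquad K^{-1}|Dv|^{p-2}I\leq B\leq KI.
\]
There is $\nu=\nu(n,p,\bar\alpha,\ell,K)>0$ such that, if $z\geq0$ satisfies $z_t\geq\dv(BDz)$ in $P$ and $z(0,0)<e$, then
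\[
|\{z<2e\}\cap P|\geq\nu.
\]
\end{lemma}

\begin{proof}
Fix a time. Let $\psi$ be Lipschitz with compact support in $B_\ell$, and write $E:=\{\psi\neq0\}$ and $\cE:=\int|Dv|^{p-2}|D\psi|^2$. We claim that, for some $\sigma>0$,
\begin{equation}\label{eq:FK}
\int\psi^2\leq C|E|^\sigma\cE.
\end{equation}
Since $v_t$ has a constant sign, the equation gives
\begin{equation}\label{eq:ibp}
\int\psi^2\leq K\left|\int v_t\psi^2\right|\leq2K\int|Dv|^{p-1}|\psi||D\psi|\leq2K\cE^{1/2}\left(\int|Dv|^p\psi^2\right)^{1/2}.
\end{equation}
In particular $\int\psi^2\leq C\cE$. Given $\mu\in(0,1]$, the H\"older continuity of $Dv$ provides a function $0\leq\chi\leq1$ which vanishes where $|Dv|\leq\mu$, equals one where $|Dv|\geq2\mu$, and has $|D\chi|\leq C\mu^{-1/\bar\alpha}$. Let $b:=\max(p-2,2/\bar\alpha)$. By the Faber-Krahn inequality,
\[
\int(\chi\psi)^2\leq C|E|^{2/n}\int|D(\chi\psi)|^2\leq C|E|^{2/n}\mu^{-b}\cE.
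\]
Therefore
\[
\int|Dv|^p\psi^2\leq C\left(\mu^p+|E|^{2/n}\mu^{-b}\right)\cE.
\]
We choose $\mu^{p+b}=(|E|/|B_\ell|)^{2/n}$ and insert this in \eqref{eq:ibp} to obtain \eqref{eq:FK}.

The rest is De Giorgi's iteration. We may assume that $e=1$. Let
\[
k_i:=1+2^{-i},\qquad\ell_i:=\ell k_i/2,\qquad P_i:=B_{\ell_i}\times(-\ell_i,0],\qquad a_i:=|\{z<k_i\}\cap P_i|.
\]
Let $\psi_i:=\zeta_i(k_i-z)_+$, where $\zeta_i$ is a standard cutoff which equals one in $P_{i+1}$ and vanishes outside $P_i$ and near its parabolic boundary. As $0\leq B\leq KI$ and $(k_i-z)_+\leq2$, the energy inequality gives
\[
\sup_t\int\psi_i^2+\iint BD\psi_i\cdot D\psi_i\leq C4^ia_i.
\]
Wherever $\psi_{i+1}\neq0$ we have $\psi_i\geq2^{-i-1}$. So at each time the set $\{\psi_{i+1}\neq0\}$ has measure at most $C16^ia_i$. We apply \eqref{eq:FK} to $\psi_{i+1}$ and integrate in time:
\[
4^{-i-2}a_{i+2}\leq\iint\psi_{i+1}^2\leq C(16^ia_i)^\sigma\,4^ia_{i+1}\leq C^{i+1}a_i^{1+\sigma}.
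\]
If $a_0<\nu$ and $\nu$ is small, then $a_{2i}\to0$. By continuity this forces $z(0,0)\geq1$, contrary to our assumption.
\end{proof}

The second lemma is Moser's logarithmic estimate. It requires no positive lower bound on $B$.

\begin{lemma}[Logarithmic Estimate]\label{lem:log}
Let $0\leq B\leq KI$, let $f$ be bounded, and let $z>0$ satisfy $z_t-\dv(BDz)\geq f$ in $B_r\times[t_1,t_2]$. Then, for every $\zeta\in C_c^\infty(B_r)$,
\[
\int\zeta^2\log z(\cdot,t_2)\geq\int\zeta^2\log z(\cdot,t_1)+\int_{t_1}^{t_2}\!\!\int\zeta^2\frac fz-K(t_2-t_1)\int|D\zeta|^2.
\]
\end{lemma}

\begin{proof}
Test the inequality with $\zeta^2/z$, and use that
\[
\zeta^2B\xi\cdot\xi-2\zeta B\xi\cdot D\zeta\geq-BD\zeta\cdot D\zeta\qquad\text{for }\xi=Dz/z.\qedhere
\]
\end{proof}

\end{document}
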